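# Complexity of Criticality and Stability in Constraint Satisfaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unsolvable instance is critical if deleting any single part makes it solvable. An instance is stable if no such deletion changes the answer. The complexity of recognizing such instances has so far been determined one problem at a time. We determine it for all constraint satisfaction problems over finite domains. Criticality is either in P or DP-complete, and stability is either in P or coDP-complete, whether we delete constraints or variables. The borderline is that of the CSP dichotomy theorem, and the lower bounds extend to $\omega$-categorical templates. In particular, it is DP-complete to recognize the $H$-critical graphs for every nonbipartite $H$ and the Ramsey-minimal graphs for every clique on at least three vertices. For stability of the optimum in Max-CSP, we prove a dichotomy between P and $\Theta_2^p$-completeness for Boolean templates and for templates with constants. Finally, we show that unfrozenness for the chromatic number is $\Theta_2^p$-complete, which answers a question of Frei, Hemaspaandra, and Rothe.

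## 1 Introduction

This section explains the question, fixes the terminology, and places our results among the known ones.

### 1.1 Motivation

Suppose that a timetabling program reports that the wishes for the coming term cannot all be met. The planner wants to know why. The most useful answer is a contradictory set of wishes that becomes feasible once any one of them is withdrawn; such a set is *critical*. The planner may also ask whether withdrawing one wish can change the verdict at all, which is a question of *stability*. How hard is it to recognize these situations, and how does this depend on the kind of wishes allowed?

For feasibility itself, the dependence is fully understood [5, 26]. That theory does not transfer to criticality. Its reductions are built from gadgets, gadgets contain dispensable constraints, and one dispensable constraint destroys criticality. The known hardness proofs therefore use gadgets made by hand for one problem. We give one construction that works for all of them at once.

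### 1.2 Notions and Notation

#### 1.2.1 Complexity Classes

The class DP consists of the intersections of an NP language with a coNP language, and coDP consists of their complements. The class $\Theta_2^p$ contains the languages decidable in polynomial time with parallel queries to NP. Hardness refers to polynomial-time many-one reductions.

A *3CNF formula* has clauses of at most three literals on distinct variables. We use three known complete problems.

- Deciding whether a 3CNF formula is *minimally unsatisfiable*, that is, unsatisfiable but satisfiable after the deletion of any clause, is DP-complete [19].
- Deciding for two 3CNF formulas whether the first is unsatisfiable and the second satisfiable is DP-complete [20].
- Deciding for two graphs whether $\alpha(G)\ge\alpha(H)$, where $\alpha$ is the independence number, is $\Theta_2^p$-complete [23].

#### 1.2.2 Templates and Instances

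A *template* $\mathbb A$ is a set $A$ with finitely many relations of positive arity. The set $A$ is finite, or it is countable and $\mathbb A$ is *$\omega$-categorical*: for every $k$, its automorphism group has finitely many orbits on $A^k$. Readers interested only in finite templates may ignore the second case.

An *instance* $I$ consists of finitely many variables and a set of *constraints* $R(v_1,\dots,v_r)$, where $R$ is a relation of $\mathbb A$. A *solution* maps the variables to $A$ and satisfies all constraints. The set of satisfiable instances is $\mathrm{CSP}(\mathbb A)$. We write $I-\gamma$ for $I$ without the constraint $\gamma$, and $I-v$ for $I$ without the variable $v$ and all constraints on it. A variable is *isolated* if it occurs in no constraint.

#### 1.2.3 Criticality and Stability

An instance $I$ is *critical* if it is unsatisfiable and every $I-\gamma$ is satisfiable. It is *stable* if every $I-\gamma$ is satisfiable exactly if $I$ is. Using $I-v$ instead defines *vertex-critical* and *vertex-stable* instances. The four languages are $\mathsf{Critical}(\mathbb A)$, $\mathsf{Stable}(\mathbb A)$, $\mathsf{VertexCritical}(\mathbb A)$, and $\mathsf{VertexStable}(\mathbb A)$.

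#### 1.2.4 Hard Templates

A relation is *pp-definable* if it is defined by a formula built from the relations of $\mathbb A$, equality, conjunction, and existential quantifiers. If the formula may mention the entries of a tuple $\bar c$ over $A$, we speak of *parameters* $\bar c$. A *polymorphism* is an operation $f\colon A^m\to A$ that preserves all relations of $\mathbb A$ when applied coordinatewise. It *fixes* $\bar c$ if $f(c_i,\dots,c_i)=c_i$ for all $i$. We need two standard facts.

- **(F1)** Every template is homomorphically equivalent to a template, its *core*, in which every orbit of tuples is pp-definable [2]. Both have the same satisfiable instances.
- **(F2)** For every $\bar c$, only finitely many relations of each arity are pp-definable with parameters $\bar c$. A nonempty relation is among them exactly if all polymorphisms fixing $\bar c$ preserve it [3].

Call a template *hard* if its core $\mathbb A$ has parameters $\bar c$, a set $U\subseteq A^d$, and a surjection $\pi\colon U\to\{0,1\}$ such that $\pi^{-1}(R)\subseteq U^k$ is pp-definable with parameters $\bar c$ for every $k$ and every $R\subseteq\{0,1\}^k$. This is the usual condition that the core pp-interprets all finite structures with parameters [1, 6]. It implies that $\mathrm{CSP}(\mathbb A)$ is NP-hard. The dichotomy theorem of Bulatov and Zhuk provides the converse for finite templates.

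- **(F3)** If $\mathbb A$ is finite and not hard, then $\mathrm{CSP}(\mathbb A)\in\mathrm P$ [5, 26].

### 1.3 Related Work

Papadimitriou and Yannakakis [20] introduced DP and asked about the complexity of criticality problems. DP-completeness was then proved for minimal unsatisfiability by Papadimitriou and Wolfe [19], for vertex-minimal $k$-uncolorability by Cai and Meyer [10], and three decades later for edge-minimal $k$-uncolorability by Burjons et al. [7]. Further individual results concern toughness [16] and, in 2026, the domatic number [22].

Frei, Hemaspaandra, and Rothe [13] began the corresponding study of stability. They proved that stability of 3CNF formulas is coDP-complete and that stability of several graph numbers is $\Theta_2^p$-complete. They observed that fixing the graph number generally lowers the complexity to DP, and they left open the complexity of unfrozenness for the chromatic number.

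Dichotomies for satisfiability go back to Schaefer [21] and to Hell and Nešetřil [14]. Jonsson and Krokhin [15] study frozen variables in this framework, and Wang and Yoshida [25] classify Boolean CSPs by stable solvability, which is a different notion. We know of no earlier classification of criticality or stability in our sense, even for Boolean templates or for graphs.

Some of our tools are familiar. Passing to a minimal subgraph of a gadget construction is common in Ramsey theory [8, 9], where the subgraph need not be found efficiently. Improving a solution by a polymorphism is a staple of the algebraic approach to CSPs. Stabilizing an instance by taking two copies, and reducing from the comparison of two graph numbers, follow [13].

### 1.4 Contribution

Our main result is the classification in Table 1. The previously known cases of coloring and of 3CNF formulas each correspond to one template in its second row.

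**Table 1.** The complexity of criticality and stability, for the deletion of constraints and of variables alike.

| Template | Criticality [Thm. 4] | Stability [Thm. 11] |
|---|---|---|
| finite, not hard | P | P |
| finite, hard | DP-complete | coDP-complete |
| infinite, hard | DP-hard | coDP-hard |

The last row gives completeness whenever $\mathrm{CSP}(\mathbb A)\in\mathrm{NP}$. We derive consequences for $H$-critical graphs [Cor. 12] and Ramsey-minimal graphs [Cor. 13]. For optimization, we prove a dichotomy between P and $\Theta_2^p$-completeness for two large classes of templates [Thm. 14]; the remaining templates stay open. We also settle the open problem of [13] [Thm. 16].

The main proof deletes constraints from each gadget until all remaining ones matter. The pruned gadgets then accept unintended values, which might combine into an unintended solution. We handle this in two steps. First, we choose the encoding of bits maximally, so that polymorphisms can repair the unintended values one at a time. Second, a finite semigroup makes all other unintended behavior independent of the input, so that one fixed subinstance can exclude it.

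## 2 Basic Observations

We record three simple facts for later use.

**Observation 1.** *Let $I$ have no isolated variables. If $I$ is critical, then it is vertex-critical. If some $I-v$ is unsatisfiable, then $I$ is neither.*

*Proof.* Every variable $v$ occurs in some constraint $\gamma$, and $I-v$ is contained in $I-\gamma$. ∎

**Observation 2.** *If $\mathrm{CSP}(\mathbb A)\in\mathrm P$, then all four languages are in P. If $\mathrm{CSP}(\mathbb A)\in\mathrm{NP}$, then the criticality languages are in DP and the stability languages are in coDP.*

*Proof.* An instance is critical if it is unsatisfiable and all deletions make it satisfiable. It is unstable if it is unsatisfiable and some deletion makes it satisfiable. ∎

The third fact is a classical property of finite semigroups.

**Observation 3.** *For every finite nonempty semigroup $S$, there are $e\in S$ and $N\ge1$ such that $(ese)^N=e$ for all $s\in S$.*

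*Proof.* Let $N=|S|!$, so that every $N$-th power is idempotent. Choose an idempotent $e$ with $eSe$ as small as possible. The idempotent $e'=(ese)^N$ lies in $eSe$. Hence $e'Se'\subseteq eSe$, and the two sets are equal by the choice of $e$. Thus $e\in e'Se'$, which gives $e=e'e=e'$. ∎

## 3 Criticality and Vertex-Criticality

This section proves our main theorem.

**Theorem 4.** *For every hard template $\mathbb A$, the languages $\mathsf{Critical}(\mathbb A)$ and $\mathsf{VertexCritical}(\mathbb A)$ are DP-hard. For a finite template, they are DP-complete if it is hard and in P otherwise.*

The upper bounds follow from Observation 2 and (F3). By Observation 1, the lower bounds follow from the first three items of the next theorem. Its last item is needed in Sections 4 and 5.

**Theorem 5.** *For every hard template, there is a polynomial-time computable map from 3CNF formulas $\Phi$ to instances $I_\Phi$ without isolated variables that has the following properties.*

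1. *$I_\Phi$ is satisfiable exactly if $\Phi$ is.*
2. *If $\Phi$ is minimally unsatisfiable, then $I_\Phi$ is critical.*
3. *If $\Phi$ is unsatisfiable but not minimally so, then some $I_\Phi-v$ is unsatisfiable.*
4. *Some $I_\Phi-\gamma$ is satisfiable, and each constraint of $I_\Phi$ is satisfiable on its own.*

During the construction, a constraint may be listed several times, and its copies count as different constraints. We remove repetitions and isolated variables at the very end. This preserves all four properties, since a critical list has no repetitions.

### 3.1 Encoding Bits

By (F1), we may assume that $\mathbb A$ is its own core. Choose $\bar c$, $d$, $U$, and $\pi$ as in the definition of hardness, with $\bar c$ free of repetitions and $d$ as small as possible. Then

$(*)$ no coordinate is constant on $U$, and no two coordinates agree on all of $U$,

since we could otherwise drop a coordinate. We call the elements of $A^d$ *values*. From now on, *definable* means pp-definable with parameters $\bar c$.

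Let $\mathcal P$ be the set of polymorphisms fixing $\bar c$. They act on values coordinatewise. Every $f\in\mathcal P$ preserves $U$ and the kernel of $\pi$, so it induces an operation on $\{0,1\}$. That operation preserves all Boolean relations and is therefore a projection. We let $f$ act on $\{0,1\}$ as this projection.

Call a subset of $A^d\times\{0,1\}$ *closed* if $\mathcal P$ preserves it. The graph of $\pi$ is closed. The two fibers of a closed set are preserved by $\mathcal P$, so (F2) shows that there are only finitely many closed sets. We can thus make two maximal choices, in this order.

1. Extend $\pi$ to a maximal domain $U$ such that its graph is still closed. This preserves $(*)$.
2. Choose a maximal closed set $\rho$ whose intersection with $U\times\{0,1\}$ is the graph of $\pi$.

For $b\in\{0,1\}$, let
$$L_b=\{r\in A^d\mid (r,b)\in\rho\},\qquad U_b=\pi^{-1}(b)=U\cap L_b,$$
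and fix some $u_b\in U_b$. The values in $L_b$ are those that may be read as $b$. A *wildcard* is a value in $L_0\cap L_1$. There is no wildcard in $U$.

### 3.2 Guards and Clause Gadgets

A *cell* is a $d$-tuple of variables. A *gadget* $J$ is an instance with a distinguished tuple $\bar h$ of variables, the *hub*, and some distinguished cells, the *ports*. All these variables are distinct. A solution is *normal* if it maps $\bar h$ to $\bar c$.

The gadget *accepts* the tuples of values that its ports take in normal solutions. The set $[J]$ of accepted tuples is preserved by $\mathcal P$, and deleting constraints can only enlarge it.

Conversely, consider a definable relation on values in which no coordinate is constant and no two coordinates always agree. It equals $[J]$ for some gadget $J$: take a definition, replace the parameters by the hub, and eliminate the equalities by merging variables. The assumption ensures that no two distinguished variables are merged.

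By $(*)$ and (F2), some gadget accepts exactly $U$. Delete constraints from it for as long as this is possible without accepting a wildcard. We call the result the *guard* and denote its set of accepted values by $U^+$.

**Lemma 6.** *The guard accepts a wildcard once any of its constraints is deleted. Moreover, $U^+\cap(L_0\cup L_1)=U$.*

*Proof.* The first claim holds by construction. The set $\rho\cap(U^+\times\{0,1\})$ is closed. Since $U^+$ contains $U$ and no wildcard, this set is the graph of a function extending $\pi$. By the maximality of $U$, its domain is $U$. ∎

A clause is *mixed* if its variables are distinct and it has both a positive and a negative literal. Both constant assignments satisfy every mixed clause.

Let $C$ be a mixed clause on $k$ variables. A tuple $(r_1,\dots,r_k)$ of values *may satisfy* $C$ if some satisfying assignment $(b_1,\dots,b_k)$ of $C$ has $r_i\in L_{b_i}$ for all $i$. It *falsifies* $C$ if it lies in $U^k$ and its image under $\pi$ falsifies $C$. No tuple does both.

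A *$C$-gadget* accepts every tuple that may satisfy $C$ and no tuple that falsifies $C$. We demand nothing of the other tuples. The gadget is *minimal* if it accepts a falsifying tuple once any constraint is deleted. Every $C$-gadget contains a minimal one.

**Lemma 7.** *Every mixed clause $C$ has a $C$-gadget.*

*Proof.* The set of tuples that may satisfy $C$ is preserved by $\mathcal P$, because $\rho$ is closed and projections preserve $C$. So it is definable by (F2). It remains to check the condition on coordinates.

The projection to any one port contains $U$, so $(*)$ takes care of the coordinates within a port. The projection to any two ports contains $U\times\{u_b\}$ for some $b$. Hence a coordinate of the first port that always agreed with a coordinate of the second would be constant on $U$, contrary to $(*)$. ∎

### 3.3 Wires

A *wire* is a $(\neg p\vee q)$-gadget. We now assemble large wires from clause gadgets.

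Let $F$ be a conjunction of mixed clauses with two distinguished variables $p$ and $q$. A *realization* of $F$ has one hub, one cell for each variable of $F$, and the ports $p$ and $q$. For every clause $C$, it contains a $C$-gadget $J_C$ on the cells of $C$. On every cell other than $p$ and $q$, it contains a guard. These gadgets share only the hub and the cells.

If $y$ satisfies $F$, then

$(**)$ every realization of $F$ accepts all pairs in $L_{y(p)}\times L_{y(q)}$,

as we see by giving every other cell $w$ the value $u_{y(w)}$.

We call $F$ a *wire formula* if it has the following two properties.

- **(W1)** No satisfying assignment has $(p,q)=(1,0)$, and some satisfying assignment has $(p,q)=(0,1)$.
- **(W2)** Every satisfying assignment with $p=q$ is constant.

The next lemma is the heart of the proof. It holds no matter which other tuples the clause gadgets accept.

**Lemma 8.** *Every realization of a wire formula $F$ is a wire.*

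*Proof.* By $(**)$, applied to the two constant assignments and the one from (W1), the realization accepts every pair that may satisfy $\neg p\vee q$. We must show that it accepts no pair in $U_1\times U_0$.

Call a map $x$ from the variables of $F$ to $U^+$ *consistent* if $x(p),x(q)\in U$ and, for every clause $C$, the gadget $J_C$ accepts the values that $x$ gives to the variables of $C$. A normal solution with ports in $U_1\times U_0$ yields a consistent map. By (W1), the following claim therefore suffices.

*Claim. For every consistent $x$, some satisfying assignment $y$ of $F$ has $y(w)=\pi(x(w))$ for all $w$ with $x(w)\in U$.*

We use induction on the number of variables with a value outside $U$. If there are none, then $\pi\circ x$ satisfies $F$ by the definition of a $C$-gadget.

Otherwise, let $s=x(v)\notin U$. By Lemma 6, we have $(s,0)\notin\rho$. By the maximality of $\rho$, the closed set generated by $\rho$ and $(s,0)$ contains a pair $(u,b)$ with $u\in U$ and $b\ne\pi(u)$. That is, there are $f\in\mathcal P$ and $(r_1,b_1),\dots,(r_m,b_m)\in\rho$ such that
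$$u=f(r_1,\dots,r_m,s)\in U\qquad\text{and}\qquad \pi(u)\neq f(b_1,\dots,b_m,0).$$

For $1\le j\le m$, let $x_j$ map $v$ to $r_j$ and every other variable to $u_{b_j}$. All values of $x_j$ lie in $L_{b_j}$, and the constant assignment $b_j$ satisfies every mixed clause. So every $J_C$ accepts the values of $x_j$. Consequently, every $J_C$ also accepts the values of
$$x'=f(x_1,\dots,x_m,x).$$

We have $x'(v)=u\in U$. For $w\neq v$, we have $x'(w)=f(u_{b_1},\dots,u_{b_m},x(w))$. This value lies in $U^+$, and it lies in $U$ whenever $x(w)$ does. Hence $x'$ is consistent and has fewer values outside $U$. Let $y$ be the assignment that the induction hypothesis provides for $x'$.

Suppose that $f$ acts on $\{0,1\}$ as the $j$-th projection for some $j\le m$. Then $y(p)=y(q)=b_j$, but $y(v)=\pi(u)\neq b_j$. This contradicts (W2). So $f$ acts as the last projection. Then $y(w)=\pi(x'(w))=\pi(x(w))$ whenever $x(w)\in U$, as claimed. ∎

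A clause $C$ of a wire formula $F$ is *essential* if $F-C$ has a satisfying assignment with $(p,q)=(1,0)$. By (W1), such an assignment falsifies $C$.

**Lemma 9.** *If all clauses of a wire formula $F$ are essential, then every realization of $F$ by minimal gadgets is a minimal wire.*

*Proof.* We show that the realization accepts a pair in $U_1\times U_0$ once any constraint $\gamma$ is deleted.

First let $\gamma$ belong to $J_C$, and let $y$ witness that $C$ is essential. The gadget $J_C-\gamma$ accepts a tuple that falsifies $C$. Since only one assignment to the variables of $C$ falsifies it, the image of this tuple under $\pi$ agrees with $y$. Put the tuple on the cells of $C$, and put $u_{y(w)}$ on every other cell $w$. Every cell $w$ now has a value in $U_{y(w)}$, so all guards and all other clause gadgets accept.

Now let $\gamma$ belong to the guard of a cell $v$. Choose a clause $C$ containing $v$ and an assignment $y$ witnessing that $C$ is essential. Give $v$ a wildcard that the weakened guard accepts, and give every other cell $w$ the value $u_{y(w)}$. The gadgets of the clauses other than $C$ accept, reading the wildcard as $y(v)$. The gadget $J_C$ accepts, reading it as $1-y(v)$. ∎

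It remains to put the input into a wire formula. The construction of the following lemma is purely Boolean and is given in Appendix A.

**Lemma 10.** *There is a polynomial-time computable map from 3CNF formulas $\Phi$ to conjunctions $W_\Phi$ of mixed clauses, each with at most nine literals, that has the following properties.*

1. *If $\Phi$ is satisfiable, then $W_\Phi$ has a satisfying assignment with $(p,q)=(1,0)$.*
2. *If $\Phi$ is unsatisfiable, then $W_\Phi$ is a wire formula.*
3. *If $\Phi$ is minimally unsatisfiable, then all clauses of $W_\Phi$ are essential.*
4. *If $\Phi$ is unsatisfiable but not minimally so, then $W_\Phi$ has a variable $z\notin\{p,q\}$ such that deleting all clauses containing $z$ leaves a wire formula.*

Fix a minimal gadget for each of the finitely many shapes of such clauses. Let $B_\Phi$ be the resulting realization of $W_\Phi$.

### 3.4 Closing the Wire

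To obtain an unsatisfiable instance, we must force the hub and the ports of a wire. The constraints that do this must be critical too. Deleting one of them may admit solutions that are not normal, and we know nothing about how $B_\Phi$ treats those. We therefore first make this behavior independent of $\Phi$.

For gadgets $B$ and $B'$ with two ports each, form $B\cdot B'$ as follows: identify their hubs, identify the second port of $B$ with the first port of $B'$, and put a guard on this cell. For wires, this is a realization of $(\neg p\vee r)\wedge(\neg r\vee q)$, which is a wire formula with two essential clauses. By Lemma 9, a product of minimal wires is thus a minimal wire.

The *type* of $B$ is the set of tuples that $(\bar h,p,q)$ takes in all solutions of $B$, normal or not. Types are pp-definable, so there are only finitely many. The type of $B\cdot B'$ depends only on the types of $B$ and $B'$, and the product is associative. Hence the types of minimal wires form a finite semigroup. By Observation 3, there are a minimal wire $E$ and a number $N$ such that

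$({*}{*}{*})$ for every minimal wire $B$, the minimal wire $(E\cdot B\cdot E)^N$ has the same type as $E$.

Next, let $T$ be an instance in whose solutions $(\bar h,p,q)$ takes exactly the images of the tuples in $\{\bar c\}\times U_1\times U_0$ under automorphisms of $\mathbb A$. To obtain it, conjoin a pp-definition of the orbit of $\bar c$, which exists by (F1), with definitions of $U_1$ and $U_0$ in which $\bar h$ replaces the parameters. Eliminating equalities may merge some variables of $(\bar h,p,q)$.

Let $T\cup B$ be the instance obtained by gluing $T$ and $B$ along $(\bar h,p,q)$, including any such mergers. It is satisfiable exactly if $B$ accepts a pair in $U_1\times U_0$. In particular, $T\cup E$ is unsatisfiable.

Delete constraints from $T$ for as long as its union with $E$ stays unsatisfiable, and call the result $T'$. For any set of constraints of $T$, the satisfiability of its union with $B$ depends only on the type of $B$. The objects $E$, $N$, and $T'$ depend only on the template.

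*Proof of Theorem 5.* Let
$$M=(E\cdot B_\Phi\cdot E)^N\qquad\text{and}\qquad I_\Phi=T'\cup M.$$
This instance is computable in polynomial time. All factors of $M$ accept every pair $(u,u)$ with $u\in U$; for $B_\Phi$, this follows from $(**)$. So if one factor accepts a pair in $U_1\times U_0$, possibly after a deletion, then so does $M$. We distinguish three cases.

*The formula $\Phi$ is satisfiable.* By Lemma 10 and $(**)$, the gadget $B_\Phi$ accepts $(u_1,u_0)$. Hence $T\cup M$ is satisfiable, and so is $I_\Phi$.

*The formula $\Phi$ is minimally unsatisfiable.* By Lemmas 9 and 10, $B_\Phi$ is a minimal wire. By $({*}{*}{*})$, $M$ is a minimal wire of the same type as $E$. By the choice of $T'$, the instance $I_\Phi$ is unsatisfiable, and deleting any constraint of $T'$ makes it satisfiable. If we delete a constraint of $M$ instead, then the rest of $M$ accepts a pair in $U_1\times U_0$ and is compatible with all of $T$. Thus $I_\Phi$ is critical.

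*The formula $\Phi$ is unsatisfiable but not minimally so.* Take $z$ from Lemma 10. Remove from $B_\Phi$ the guard of $z$ and the gadgets of the clauses containing $z$. By Lemma 8, what remains is a wire, so it contains a minimal wire $B'$. By $({*}{*}{*})$, the instance $T'\cup(E\cdot B'\cdot E)^N$ is unsatisfiable. It is contained in $I_\Phi$ and uses no variable from any copy of the cell $z$. Some variable $v$ of such a copy is not isolated in $I_\Phi$, because acceptance by a clause gadget depends on each of its ports. Then $I_\Phi-v$ is unsatisfiable.

These cases prove items 1 to 3. For item 4, note that $E$ has at least one constraint, since it rejects some pair. Deleting a constraint from any one copy of $E$ makes $I_\Phi$ satisfiable. There are at least two copies, so every constraint is satisfied by some assignment. ∎

This also completes the proof of Theorem 4.

## 4 Stability and Vertex-Stability

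The same reduction classifies stability.

**Theorem 11.** *For every hard template $\mathbb A$, the languages $\mathsf{Stable}(\mathbb A)$ and $\mathsf{VertexStable}(\mathbb A)$ are coDP-hard. For a finite template, they are coDP-complete if it is hard and in P otherwise.*

*Proof.* The upper bounds are given by Observation 2 and (F3). Map a pair $(\Phi,\Psi)$ of 3CNF formulas to the disjoint union of $I_\Phi$ and two copies of $I_\Psi$.

If $\Psi$ is unsatisfiable, then one unsatisfiable copy survives every deletion. If both formulas are satisfiable, then so is the union. In both cases, the union is stable and vertex-stable.

If $\Phi$ is unsatisfiable and $\Psi$ is satisfiable, then the union is unsatisfiable. By item 4 of Theorem 5, deleting a suitable constraint, or any variable of that constraint, makes it satisfiable. So it is neither stable nor vertex-stable. ∎

## 5 Consequences for Graphs

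Let the template be a loopless undirected graph. By item 4 of Theorem 5, the instance $I_\Phi$ has no loops. Its underlying simple graph therefore inherits all four properties, and Theorems 4 and 11 hold with simple graphs as inputs.

A graph is *$H$-critical* if it has no homomorphism to $H$ but all its proper subgraphs do. Finite loopless nonbipartite graphs are hard templates [4], and homomorphisms to bipartite graphs can be found in polynomial time. We obtain the following analogue of the Hell–Nešetřil theorem.

**Corollary 12.** *Let $H$ be a finite simple graph. Recognizing the $H$-critical graphs is in P if $H$ is bipartite and DP-complete otherwise.*

The case $H=K_k$ is the result of Burjons et al. [7], and its vertex version is that of Cai and Meyer [10].

Infinite templates give further applications. Call a coloring of the edges of a graph with two colors *good* if it has no monochromatic $K_t$. A graph is *Ramsey-minimal for $K_t$* if it has no good coloring but all its proper subgraphs do. Appendix B shows that these graphs are the critical graphs of a hard template.

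**Corollary 13.** *For every $t\ge3$, recognizing the Ramsey-minimal graphs for $K_t$ is DP-complete.*

## 6 Stability of the Optimum

We now turn to optimization. In this section, the template is finite and constraints may be repeated. Let $\mathrm{val}(I)$ be the largest number of constraints of $I$ that can be satisfied simultaneously. The language $\mathsf{MaxStable}(\mathbb A)$ contains the instances with $\mathrm{val}(I-\gamma)=\mathrm{val}(I)$ for every $\gamma$. Equivalently, each constraint is violated by some optimal assignment. A template *has constants* if it contains every one-element unary relation.

**Theorem 14.** *Let the finite template $\mathbb A$ have two elements or have constants. Then either $\mathrm{val}$ is computable in polynomial time and $\mathsf{MaxStable}(\mathbb A)$ is in P, or $\mathsf{MaxStable}(\mathbb A)$ is $\Theta_2^p$-complete.*

Parallel queries to NP determine $\mathrm{val}(I)$ and all $\mathrm{val}(I-\gamma)$, so only the lower bound needs proof. The *cost* of an assignment is the number of constraints it violates. We use the following known alternative.

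> For a template as in Theorem 14, either $\mathrm{val}$ is computable in polynomial time, or there are distinct $a,b\in A$, an integer $\lambda\ge1$, and an instance with two variables $s,s'$ such that the least cost of extending $(s,s')\in\{a,b\}^2$ is a constant plus $\lambda[s=s']$.

For two elements, this is due to Creignou [12] and Khanna et al. [17]. With constants, it is the dichotomy of Thapper and Živný [24] in the form of their condition (MC′); repeated constraints simulate their weights and their fixed arguments.

Assume the second case. Write $+1$ for $a$ and $-1$ for $b$, and call a variable meant to take these values a *spin*. Delete constraints from the instance for as long as the four least costs stay the same, and call the result a *link*. Up to a constant, a link costs $\frac\lambda2ss'$. Each of its constraints is violated by a cheapest extension of one of the four pairs.

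**Lemma 15.** *For each $\sigma\in\{+1,-1\}$, there is a network of links on two spins $s,s'$ and some private spins whose least cost is a constant plus $\sigma\frac\lambda2ss'$. For all values of $s,s'$ and for each link, some cheapest extension makes the ends of this link equal and another makes them different.*

*Proof.* For $\sigma=-1$, take new spins $r_1,r_2,r_3$ and link all pairs among the five spins except $\{s,s'\}$. The products along the links sum to
$$\tfrac12\big((s+s'+r_1+r_2+r_3)^2-5\big)-ss'.$$
The cheapest extensions are those in which the five spins sum to $\pm1$. We can reach such a sum with either value of $r_1$, with $r_1=r_2=-s$, and with $r_1=-r_2$. By symmetry, this covers all links.

For $\sigma=+1$, link all pairs among $s,r_1,r_2,r_3$, and connect $s'$ to each $r_i$ by a copy of the first network. The same argument applies with $-s'$ in place of $s'$. ∎

*Proof of Theorem 14.* Let disjoint graphs $G$ and $H$ be given. We construct an instance that is stable exactly if $\alpha(G)\ge\alpha(H)$.

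Take a reference spin $g$, and let every other spin $s$ encode the bit $(1-sg)/2$. If $Q$ is a quadratic polynomial in these bits with integer coefficients, then $4Q$ is a constant plus an integer combination of products of two spins. Copies of the networks from Lemma 15 thus realize the cost $2\lambda Q$, up to a constant.

Choose a relation $R$ of $\mathbb A$ and tuples $t\in R$ and $t'\notin R$ over $\{+1,-1\}$. With constants, $R=\{a\}$ will do. With two elements, such a relation exists because $\lambda>0$. Let $\kappa=[t'\notin R]+[-t'\notin R]$.

We use a bit $\mu$, a bit $y_v$ for every vertex $v$ of $G$ and $H$, and two tuples $x,x'$ of spins of the arity of $R$. We want to have
$$x=x'=gt\ \text{ if }\mu=0,\qquad\text{and}\qquad x=gt',\ x'=-gt'\ \text{ if }\mu=1.$$
This prescribes each bit of $x$ and $x'$ as an affine function of $\mu$. Let $\Pi$ be the sum of the squared deviations from these functions, and let
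$$Q=3\Pi-\kappa\mu+\sum_{v\in V(G)}(1-2\mu)y_v+\sum_{v\in V(H)}(2\mu-1)y_v+2\sum_{\{v,w\}\in E(G)\cup E(H)}y_vy_w .$$

The instance consists of the networks for $Q$ and of $2\lambda$ copies each of $R(x)$ and $R(x')$. If $|A|>2$, we also add many copies of $\{a\}(s)$ and $\{b\}(s)$ for every spin $s$, including the private ones. The number of copies of each exceeds the number of constraints introduced before. Every optimal assignment then gives all spins values in $\{a,b\}$.

Up to scaling and a constant, the cost is $Q+[x\notin R]+[x'\notin R]$. Every optimal assignment has $\Pi=0$. For $\mu=1$, the least cost is $-\alpha(G)$, for either value of $g$. For $\mu=0$, it is $-\alpha(H)$, and it is attained only if $R(x)$ and $R(x')$ both hold.

If $\alpha(G)<\alpha(H)$, then no optimal assignment violates $R(x)$, so the instance is not stable.

If $\alpha(G)\ge\alpha(H)$, then there are optimal assignments with $\mu=1$, and their spin values remain optimal when all spins are negated. Those with $g=+1$ violate $R(x)$, and those with $g=-1$ violate $R(x')$. Every spin takes both values, so each added unary constraint is violated by some optimal assignment. By Lemma 15 and negation, the ends of every link take all four pairs of values. So each constraint of each link is violated by some optimal assignment too, and the instance is stable. ∎

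We do not know whether Theorem 14 holds for all finite templates. On larger domains without constants, we lack a way to confine the spins to $\{a,b\}$ using only constraints that some optimal assignment violates.

## 7 Unfrozenness

A graph is *unfrozen* if its chromatic number $\chi$ stays the same when any edge is added.

**Theorem 16.** *Deciding whether a graph is unfrozen is $\Theta_2^p$-complete.*

*Proof.* By [13, Section 6], it suffices to find polynomial-time computable functions $f$ and $g$ such that, for every graph $G$, the graph $f(G)$ is unfrozen and $\chi(f(G))=\chi(G)+g(G)$. Let $H$ be the join of $G$ and $K_2$, and let $k=\chi(H)=\chi(G)+2$.

Let $f(G)$ be Mycielski's graph of $H$. It extends $H$ by a vertex $v'$ for every $v\in V(H)$, adjacent to the neighbors of $v$ in $H$, and by a vertex $z$ adjacent to all $v'$. Its chromatic number is $k+1$ [18], so we may take $g(G)=3$. We show that any two nonadjacent vertices get different colors in some $(k+1)$-coloring.

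Start with a $k$-coloring of $H$, give each $v'$ the color of $v$, and give $z$ the color $k+1$. This separates $z$ from all other vertices. Any one vertex of $H$ can be recolored with $k+1$, which separates it from every vertex but $z$.

It remains to separate two vertices $v'$ and $w'$ of the same color. Choose a different color $i\le k$. Recolor $v'$ and all primed vertices of color $i$ with $k+1$, and give $z$ the color $i$. The new coloring is proper and separates $v'$ from $w'$. ∎

Theorem 16 also supplies the premise for the reduction in [13] from unfrozenness to two-way stability.

## A Proof of Lemma 10

Let the variables of $\Phi$ be among $x_3,\dots,x_n$, and let $x_1$ and $x_2$ be new. The formula $W_\Phi$ computes the conjunction and the disjunction of $x_1,\dots,x_n$ twice each, so that a fault in one computation shows up as a mismatch. It has three kinds of clauses.

*Gate clauses.* For $j\in\{1,2\}$, let $a_1^j$ and $o_1^j$ both stand for $x_1$. For $2\le i\le n$, take new variables $a_i^j,o_i^j$ and the clauses
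$$\neg a_i^j\vee a_{i-1}^j,\qquad \neg a_i^j\vee x_i,\qquad a_i^j\vee\neg a_{i-1}^j\vee\neg x_i,$$
$$o_i^j\vee\neg o_{i-1}^j,\qquad o_i^j\vee\neg x_i,\qquad \neg o_i^j\vee o_{i-1}^j\vee x_i.$$
They say that $a_i^j=a_{i-1}^j\wedge x_i$ and $o_i^j=o_{i-1}^j\vee x_i$. Write $a^j=a_n^j$ and $o^j=o_n^j$.

*Port clauses.* These are
$$\neg p\vee a^1\vee a^2\vee o^1\vee o^2\qquad\text{and}\qquad q\vee\neg a^1\vee\neg a^2\vee\neg o^1\vee\neg o^2 .$$

*Test clauses.* Let $D=a^1\vee a^2\vee\neg o^1\vee\neg o^2$. For every clause $C$ of $\Phi$, take a new variable $z_C$ and the four clauses
$$C\vee D\vee z_C\vee x_1,\qquad C\vee D\vee\neg z_C\vee\neg x_1,\qquad \neg z_C\vee x_1,\qquad z_C\vee\neg x_1 .$$
Together, they say that $z_C=x_1$ and that $C\vee D$ holds.

All clauses are mixed and have at most nine literals. When the gate clauses hold, $D$ is false exactly if $(x_1,\dots,x_n)$ is not constant. We verify the four properties.

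**1.** Extend a satisfying assignment of $\Phi$ by $x_1=0$ and $x_2=1$, evaluate the gates, and set every $z_C=x_1$. Then $a^j=0$ and $o^j=1$, so the port clauses allow $(p,q)=(1,0)$.

**2.** If $\Phi$ is unsatisfiable, then $D$ holds in every satisfying assignment of $W_\Phi$. So all variables other than $p$ and $q$ have a common value $b$. The satisfying assignments are exactly those of this form with $p\le b\le q$. This gives (W1) and (W2).

**3.** For each clause, we give an assignment with $(p,q)=(1,0)$ that satisfies all other clauses. Unless stated otherwise, the gates are evaluated correctly and $z_C=x_1$.

For the two port clauses, set all variables other than $p$ and $q$ to $0$ and to $1$, respectively.

For the three gate clauses defining $a_i^j$, use the following assignments in this order.

- Set $x_1=0$ and all other $x_k=1$, and let $a_k^j=1$ exactly for $k\ge i$.
- Set $x_i=0$ and all other $x_k=1$, and let all $a_k^j=1$.
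- Set all $x_k=1$, and let $a_k^j=1$ exactly for $k<i$.

Each of them violates only the intended gate clause and has $a^1\ne a^2$. Hence $D$ and both port clauses hold. The clauses defining $o_i^j$ are handled by exchanging $0$ and $1$, which gives $o^1\ne o^2$.

For the four test clauses of $C$, choose $x_3,\dots,x_n$ satisfying $\Phi-C$. Set $(z_C,x_1)$ to $(0,0)$, $(1,1)$, $(1,0)$, and $(0,1)$, respectively, and let $x_2=1-x_1$. Then $a^j=0$ and $o^j=1$, and all clauses but the intended one hold.

**4.** Let $\Phi-C$ be unsatisfiable. Deleting the clauses that contain $z_C$ leaves the formula constructed for $\Phi-C$ over $x_1,\dots,x_n$. By property 2, this is a wire formula. ∎

## B Proof of Corollary 13

The finite graphs equipped with a good coloring are closed under free amalgamation. Let $\mathbb B$ be their Fraïssé limit, and let $\mathbb A$ be its underlying uncolored graph, which is $\omega$-categorical. Homomorphisms are injective on cliques, so good colorings pull back along them. Hence a finite graph maps to $\mathbb A$ exactly if it has a good coloring. In particular, $\mathrm{CSP}(\mathbb A)\in\mathrm{NP}$. By Observation 2 and Section 5, it suffices to show that $\mathbb A$ is hard.

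We use a *signal sender* [8, 9], as stated in [11, Section 2]. This is a graph $S$ with two edges $e,f$ at distance at least four such that $S$ has a good coloring and $e,f$ have the same color in every good coloring.

We claim that a homomorphism from $S$ to $\mathbb A$ can send $e,f$ to given ordered edges $e',f'$ exactly if these have the same color in $\mathbb B$. Necessity follows by pulling back the coloring. For sufficiency, take a good coloring of $S$ that gives $e$ and $f$ the color of $e'$ and $f'$. Glue $S$ along these edges to the subgraph of $\mathbb B$ induced by $e'\cup f'$. Because of the distance between $e$ and $f$, every clique containing a new vertex is a copy of a clique of $S$. So the combined coloring is good, and the glued graph embeds into $\mathbb B$ over $e'\cup f'$.

Thus equality of edge colors is pp-definable in $\mathbb A$. So is the relation stating that three edges do not all have the same color. Indeed, split the edges of $K_t$ into three nonempty classes, and require a copy of $K_t$ whose classes have the colors of the three given edges.

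Let $\mathbb C$ be the core of $\mathbb A$, with homomorphisms $\varphi\colon\mathbb C\to\mathbb A$ and $\psi\colon\mathbb A\to\mathbb C$. By (F1), the map $\psi\circ\varphi$ keeps every tuple in its orbit. So a pp-formula holds for a tuple in $\mathbb C$ exactly if it holds for its image under $\varphi$.

Let $U$ be the set of ordered edges of $\mathbb C$, and let $\pi$ assign to each of them the color of its image under $\varphi$. Our two formulas define in $\mathbb C$ the preimages under $\pi$ of equality and of the not-all-equal relation. The second formula is satisfiable in $\mathbb A$ and hence in $\mathbb C$, so $\pi$ is surjective. Taking the ends of one edge as parameters provides a Boolean constant. The not-all-equal relation and a constant pp-define all Boolean relations [21]. Therefore $\mathbb A$ is hard. ∎
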